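# Seifert forms with a given Blanchfield form, over any ring and for any number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranicki proved that every nonsingular Blanchfield form over $A[z,z^{-1}]$ is the covering of a nonsingular Seifert form over $A$. We prove this over $A[F]$, for every ring with involution $A$ and every finitely generated free group $F$, and show that covering is an isomorphism of Witt groups. We also classify the Seifert forms with a given covering. An isometry of Blanchfield forms comes from an S-equivalence if and only if its Whitehead torsion vanishes. Trotter's theorem holds over $A$ if and only if $\widetilde K_0(A)=NK_1(A)=0$.

## 1. Introduction

### Previous results

Let $F$ be free on $z_1,\dots,z_\mu$. The case $\mu=1$ corresponds to knots, and the general case to boundary links.

* For $\mu=1$ and any $A$, Ranicki [R, Theorems 3.10, 4.2] proved the realization theorem and the isomorphism of Witt groups. Orson [O] treated double Witt groups for commutative Noetherian $A$.
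* For $\mu=1$ and $A=\mathbb Z$, Trotter [T] proved that Seifert forms with isometric Blanchfield forms are S-equivalent. Moussard [Mo] studied rational coefficients and the isometries induced by S-equivalences.
* For $\mu\ge2$, Farber [F1, F2] related the two kinds of forms over $\mathbb Z$ and over fields. Sheiham [S] proved the Witt group isomorphism for semisimple Artinian $A$. He noted that the case $A=\mathbb Z$ follows from the geometric work of Ko, Mio and Duval, and deferred general rings to later work.
* Ranicki and Sheiham [RS] treated modules, without forms, for all $A$ and $\mu$. To my knowledge, their announced sequel on forms did not appear.

### Definitions

Fix a ring with involution $A$ and a central $\varepsilon\in A$ with $\varepsilon\bar\varepsilon=1$. Modules are right modules, and pairings are conjugate-linear in the first variable. Put $R=A[F]$, with $\bar g=g^{-1}$ for $g\in F$. We use the Magnus embedding $R\subset\widehat R=A\langle\langle x_1,\dots,x_\mu\rangle\rangle$, where $z_i=1+x_i$.

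A *link module* $M$ is the cokernel of an endomorphism of $V[F]$ with invertible augmentation, where $V$ is a finitely generated (f.g.) projective $A$-module. Such an endomorphism is invertible over $\widehat R$, hence injective. The dual $M^\wedge=\operatorname{Ext}^1_R(M,R)$ is the module of conjugate-linear maps $M\to\widehat R/R$. A *Blanchfield form* is a $(-\varepsilon)$-hermitian pairing $M\times M\to\widehat R/R$ whose adjoint $M\to M^\wedge$ is bijective.

A *Seifert module* is a f.g. projective $A$-module $P=P_1\oplus\dots\oplus P_\mu$, with projections $\pi_i$, together with an endomorphism $e$. Morphisms commute with $e$ and the $\pi_i$. A *Seifert pairing* is a sesquilinear pairing with
$$\lambda(\pi_iv,w)=\lambda(v,\pi_iw),\qquad \lambda(ev,w)=\lambda(v,(1-e)w).$$
A *Seifert form* is a nonsingular $\varepsilon$-hermitian Seifert pairing on $P$. Its Seifert matrix is $\lambda(\cdot,e\,\cdot)$. Put
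$$z=\sum\pi_iz_i,\qquad x=z-1,\qquad d=d_P=1+ex,\qquad r=xd^{-1},$$
where $r$ is defined over $\widehat R$. The *covering* of $P$ is $B(P)=\operatorname{coker}(d:P[F]\to P[F])$. The covering of $\lambda$ is the pairing $\lambda(v,rw)\bmod R$. Up to sign conventions, these are the constructions of [R, S].

A submodule is *admissible* if it is a direct summand over $A$. A *sublagrangian* of a Seifert form $Q$ is an admissible isotropic submodule $L$. Its *reduction* is $L^\perp/L$.

For $\delta\in\{0,1\}$, let $S_i^\delta$ be $A$, placed in component $i$, with $e=\delta$. An *S-equivalence* is a sequence of isomorphisms, reductions by sublagrangians isomorphic to some $S_i^\delta$, and their inverses. For matrices these are the usual congruences and row and column enlargements. An S-equivalence induces an isometry of coverings, through the maps $Q\leftarrow L^\perp\to L^\perp/L$. We write $\sim$ for S-equivalence.

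An isomorphism $\alpha:B(P)\to B(Q)$ lifts to a chain equivalence of the resolutions $d_P$ and $d_Q$. It therefore has a Whitehead torsion (see §7)
$$\tau(\alpha)\in \operatorname{Wh}=K_1(R)/\langle K_1(A),z_1,\dots,z_\mu\rangle .$$

Call $P$ *primitive* if $B(P)=0$. Let $\mathcal N$ be the monoid of S-equivalence classes of primitive Seifert forms. Let $\mathcal C$ consist of one cyclically reduced generator for each conjugacy class of maximal cyclic subgroups of $F$. It has one element if $\mu=1$ and is infinite otherwise.

### Results

**Theorem.** *Let $A$ be any ring with involution and let $\mu\geq1$.*

1. *Every Blanchfield form is isometric to the covering of a Seifert form.*
2. *An isometry $\alpha:B(E)\to B(E')$ between coverings of Seifert forms is induced by an S-equivalence if and only if $\tau(\alpha)=0$.*
3. *The monoid $\mathcal N$ is a group, $N\mapsto[d_N]$ embeds it in $\operatorname{Wh}$, and*
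$$\mathcal N\cong\widetilde K_0(A)^\mu\oplus\bigoplus_{\mathcal C}NK_1(A).$$
4. *For every Blanchfield form $(M,\phi)$, the group $\mathcal N$ acts transitively, by orthogonal sum, on the S-equivalence classes of Seifert forms with covering isometric to $(M,\phi)$. The stabilizer is $\tau(\operatorname{Aut}(M,\phi))$.*
5. *Covering is an isomorphism from the Witt group of Seifert forms to the Witt group of Blanchfield forms.*

**Corollary.** *Covering is a bijection from S-equivalence classes of Seifert forms to isometry classes of Blanchfield forms if and only if $\widetilde K_0(A)=NK_1(A)=0$. If the moves may use any f.g. projective module in place of $A$ in $S_i^\delta$, the condition is $NK_1(A)=0$.*

Parts 1 and 5 extend Ranicki's theorems to all $\mu$ and remove Sheiham's hypothesis on $A$. To my knowledge, parts 2–4 and the Corollary are new for general $A$ even when $\mu=1$. I claim no novelty for $\mathbb Z$ or for fields.

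For example, the projective version of Trotter's theorem holds for all regular Noetherian rings. Both versions fail for $\mathbb Z[C_4]$, whose $NK_1$ is infinite [We]. Over this ring there are infinitely many S-equivalence classes with zero Blanchfield form.

**Sources of ideas.** Part 4 is a hermitian analogue of the theorem of Boyle and Schmieding on strong shift equivalence [BS]. Section 4 uses the cascade construction of systems theory [BGK]. Section 5 is a form of Waldhausen's decomposition [Wa]; compare [RS, Theorem 3]. The elimination in §6 is modelled on Cappell's splitting argument [C], and the sum over $\mathcal C$ parallels the known decomposition of $K_1(A[F])$ [LR]. Section 8 uses the cone ring of Karoubi and Villamayor [KV].

## 2. Preliminaries

The dual $P^*$ of a Seifert module consists of the conjugate-linear maps $P\to A$, with structure $(1-e^*,\pi_i^*)$. Seifert pairings on $P\times Q$ are then the same as morphisms $Q\to P^*$. We write $\dagger$ for adjoints. For a Seifert pairing,
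$$x^\dagger=-z^{-1}x,\qquad d^\dagger=z^{-1}(1+xe),\qquad r^\dagger=-(1+xe)^{-1}x=-r.$$
So covering pairings are well defined, and covering changes the symmetry from $\varepsilon$ to $-\varepsilon$.

The covering of the evaluation pairing is a natural isomorphism $B(P^*)\cong B(P)^\wedge$. Indeed, it identifies with $x:\operatorname{coker}(1+ex)\to\operatorname{coker}(1+xe)$, whose inverse is $-e$. The functor $B$ is exact, since $d$ is always injective.

Call $f$ a *weak equivalence* if $B(f)$ is bijective. We use the following result.

**Theorem** [RS, Theorem 2(i)]. *The weak equivalences admit a left calculus of fractions, and $B$ induces an equivalence from the resulting category of fractions to the category of link modules.*

Applying duality, we obtain three facts.

* **(F1)** Every link module is isomorphic to some $B(P)$.
* **(F2)** Every homomorphism $B(P)\to B(Q)$ is $B(g)B(f)^{-1}$ for a weak equivalence $f:X\to P$ and a morphism $g:X\to Q$.
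* **(F3)** If $B(g)=0$, then $gf=0$ for some weak equivalence $f$. Hence two Seifert pairings on $X$ with the same covering agree after pullback along a weak equivalence.

We often view $d$ as a boundary operator on the Cayley tree, whose edges join $g$ to $z_ig$. Such an edge carries coefficients $y\in P_i$, vertices carry coefficients in $P$, and
$$d(y\otimes g)=(1-e)y\otimes g+ey\otimes z_ig.$$

Call a Seifert module *elementary* if it has a finite filtration with quotients of the form $S_i^\delta$. Elementary modules are primitive, and are closed under sums and duals. A *generalized* Seifert module is one whose underlying $A$-module is arbitrary. The functor $B$ is defined and right exact on these.

**Lemma 2.1.** *Let $G$ be a generalized Seifert module with $B(G)=0$. Then every finite subset of $G$ lies in the image of a morphism $T\to G$ with $T$ elementary. This applies to every generalized submodule of a primitive Seifert module.*

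*Proof.* The union $G'$ of all such images is a submodule. Suppose $y\in G_i$ and $(e-\delta)y$ is the image of $t\in T$. Adjoin to $T$ a free generator $\xi$ in component $i$, with $(e-\delta)\xi=t$, and send it to $y$. This shows that $y\in G'$.

Thus $e$ and $1-e$ are injective on each component of $G/G'$. The support of a nonzero finite 1-chain has at least two extremal vertices. With coefficients in $G/G'$, its boundary is nonzero at both. Hence $G/G'$, placed at the vertex $1$, injects into $B(G/G')=0$. So $G=G'$.

In particular, a primitive module is a quotient of an elementary one. It therefore has a finite filtration with $e=0$ or $e=1$ on each quotient. Any submodule inherits such a filtration, so it has zero covering by right exactness. ∎

**Lemma 2.2.** *Let $f:X\to P$ be a morphism with $B(f^*)$ surjective. Then $f$ factors as an admissible injection followed by a surjection with elementary kernel.*

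*Proof.* By Lemma 2.1 there is a surjection $T\to\operatorname{coker}f^*$ with $T$ elementary. Lift it to a component-preserving $A$-linear map $q:T\to X^*$. Then $eq-qe=f^*k$ for some $A$-linear $k:T\to P^*$. Give $P^*\oplus T$ the endomorphism $\begin{pmatrix}e&k\\0&e\end{pmatrix}$. The map $(f^*,q):P^*\oplus T\to X^*$ is a surjective morphism. Now dualize. ∎

## 3. Enlargements and splitting

Let $H(L)=L\oplus L^*$ be the hyperbolic Seifert form on $L$. We have $H(L)\cong H(L^*)$.

Let $E$ be a Seifert form. Take $A$-linear maps $k:E\to L$ and $m:L^*\to L$, extended by zero to $E\oplus H(L)$, with $m^\dagger=-m$. Let $E(L;k,m)$ be $E\oplus H(L)$ with $e$ replaced by $e+k-k^\dagger+m$. This is a Seifert form with sublagrangian $L$ and reduction $E$.

Every form $Q$ with sublagrangian $L$ and reduction $E$ arises in this way. To see this, put $\theta=\lambda(\cdot,e\,\cdot)$. Then $\lambda(v,w)=\theta(v,w)+\varepsilon\overline{\theta(w,v)}$, so the form on each $Q_i$ is even. Thus $L_i$ extends to a hyperbolic summand, and $Q=E\oplus H(L)$ as a hermitian module with components. The difference of the two endomorphisms is skew-adjoint, kills $L$, and maps $E$ into $L$. So it has the stated shape.

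If $q:L'\to L$ is a surjective morphism, the reduction of $E(L';k,m)$ by $\ker q$ is $E(L;qk,qmq^*)$.

**Lemma 3.1.** *Let $L\subset Q$ be a primitive sublagrangian with reduction $E$. Then $Q\sim E\oplus H(L)$, by an S-equivalence inducing the canonical isometry $B(Q)\cong B(E)$.*

*Proof.* Write $Q=E(L;k,m)$. Choose a surjection $q:T\to L$ with $T$ elementary, and an $A$-linear section $s$. Put $j=(s,0):L\to T\oplus L$ and $Q'=E(T\oplus L;jk,jmj^*)$.

The surjections $(q,1)$ and $(0,1)$ from $T\oplus L$ to $L$ have kernels isomorphic to $T$. Reducing $Q'$ by these kernels gives S-equivalences to $Q$ and to $E\oplus H(L)$ respectively. Both kernels lie in the primitive sublagrangian $T\oplus L$, so both reductions respect the identifications with $B(E)$. ∎

For an exact sequence $0\to L'\to L\to L''\to0$ of primitive modules, Lemma 3.1 gives $H(L)\sim H(L')\oplus H(L'')$. Taking $L$ elementary shows that each $H(L'')$ has an inverse of the form $H(L')$ in $\mathcal N$. We obtain a homomorphism
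$$H:K_0(\mathrm{Prim})\to\mathcal N,$$
where $\mathrm{Prim}$ is the exact category of primitive modules.

**Lemma 3.2.** *Let $E$ be a Seifert form and $f:X\to E$ a morphism with $B(f^*)$ surjective. After changing $E$ by an S-equivalence, we may assume that $f$ is an admissible injection, without changing $B(f)$ or the pullback pairing on $X$.*

*Proof.* Lemma 2.2 embeds $X$ admissibly in an extension of $E$ by an elementary module $T$. This extension is $T^\perp\subset E(T;k,0)$ for some $k$. ∎

**Proposition 3.3.** *Let $E,E'$ be Seifert forms and let $\alpha:B(E)\to B(E')$ be a homomorphism preserving the pairings. Then there are a Seifert form $N$ and an S-equivalence $E\oplus N\sim E'$ whose induced isometry restricts to $\alpha$ on $B(E)$.*

*Proof.* Write $\alpha=B(g)B(f)^{-1}$, with $f:X\to E$ a weak equivalence. By (F3) we may assume that the pullback pairings under $f$ and $g$ agree. By Lemma 3.2 we may assume that $f$ is an admissible injection. Then $K=(fX)^\perp\cong(E/fX)^*$ is primitive.

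The submodule $\Delta=(g,f)X$ is a sublagrangian of $E'\oplus-E$. Put $Y=\Delta^\perp$ and $N_0=Y/\Delta$. Since $E\to X^*$ is onto, the projection $Y\to E'$ is onto, with kernel $K$. Define
$$j:Y\to E\oplus N_0,\qquad j(y',y)=(y,[y',y]).$$
This is an admissible injection with cokernel $E/fX$. The pairing it induces on $Y$ is $\lambda_E+(\lambda_{E'}-\lambda_E)$, which is the pullback from $E'$.

Hence $jK$ is a sublagrangian and $jY\subset(jK)^\perp$. Equality holds because $E/fX\to K^*$ is bijective. So the reduction of $E\oplus N_0$ by $jK$ is $E'$. Since $j(gv,fv)=(fv,0)$, the resulting isometry restricts to $\alpha$.

By Lemma 3.1, $E\oplus N_0\sim E'\oplus H(K)$. Take $N=N_0\oplus H(K')$, where $H(K')$ is inverse to $H(K)$ in $\mathcal N$. ∎

## 4. Transfer functions

Let $V$ be a f.g. projective $A$-module. A *system* $(P,b,c)$ consists of a primitive module $P$ and $A$-linear maps $b:V\to P$, $c:P\to V$. Its *transfer function* is
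$$W=1+crb\in\operatorname{End}(V[F]).$$
Let $P^\times$ be $P$ with $e$ replaced by $e+bc$. Since $d_{P^\times}=(1+bcr)d_P$, the module $P^\times$ is primitive exactly when $W$ is invertible.

The *cascade* of two systems is defined on their direct sum by $b=\binom{b_1}{b_2}$, $c=(c_1,c_2)$ and
$$e=\begin{pmatrix}e_1&-b_1c_2\\0&e_2\end{pmatrix}.$$
For the cascade,
$$r=\begin{pmatrix}r_1&r_1b_1c_2r_2\\0&r_2\end{pmatrix},\qquad e+bc=\begin{pmatrix}e_1+b_1c_1&0\\b_2c_1&e_2+b_2c_2\end{pmatrix}.\tag{1}$$
So its transfer function is $W_1W_2$.

Every $W$ with augmentation $1$ is a transfer function. Indeed, placing $V$ in component $i$ gives $r=z_i-1$ when $e=0$, and $r=1-z_i^{-1}$ when $e=1$. This realizes $z_i^{\pm1}$, and cascades then realize each $g\in F$. Composing $c$ with endomorphisms $f_g$ and taking direct sums realizes $1+\sum f_g(g-1)$.

**Lemma 4.1.** *If $W=1$, then $[P^\times]=[P]$ in $K_0(\mathrm{Prim})$.*

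*Proof.* Expanding $crb=0$ in $\widehat R$ gives $c\pi_{i_0}e\pi_{i_1}\cdots e\pi_{i_k}b=0$ for all indices. So $c$ kills the generalized submodule generated by $bV$. By Lemma 2.1 there are an elementary $T$, a morphism $g$ from $T$ into this submodule, and an $A$-linear $b_0:V\to T$ with $b=gb_0$.

Give $P\oplus T$ the maps $b'=(b,b_0)$ and $c'=(c,0)$. Then $(P\oplus T)^\times$ has the submodule $T$, with quotient $P^\times$. It also has the submodule $\Delta=\{(gt,t)\}\cong T$, with quotient $P$, because $c'\Delta=0$ and $b'V\subset\Delta$. ∎

For invertible $W$ with augmentation $1$, define $\kappa(W)=[P^\times]-[P]$, using any system realizing $W$. By (1), this difference is additive under cascades. Cascading with a fixed realization of $W^{-1}$ and applying Lemma 4.1 shows that it depends only on $W$.

It is also invariant under stabilization and under conjugation by automorphisms of $V$. Since the augmentation $GL(R)\to GL(A)$ splits, we obtain a homomorphism
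$$\kappa:K_1(R)/K_1(A)\to K_0(\mathrm{Prim}),\qquad \kappa[d_P]=[P]-[P,e=0]\quad(P\text{ primitive}).\tag{2}$$
For the last formula, use the system on $(P,e=0)$ with $b=1$ and $c=e_P$.

Now let $E$ be a primitive Seifert form, and let $V$ carry a nonsingular $(-\varepsilon)$-hermitian form. For maps between $V$ and $E$, in either direction, the opposite symmetries give $b^{\dagger\dagger}=-b$. Hence $bb^\dagger$ is skew-adjoint, and for the system $(E,b,b^\dagger)$ the module $E^\times$ is again a Seifert form.

**Lemma 4.2.** *Suppose that the transfer function of $(E,b,b^\dagger)$ satisfies $Y^\dagger WY=1$, where $Y$ is an automorphism of $V[F]$ with augmentation $1$. Then $[E^\times]\in[E]+\operatorname{im}H$ in $\mathcal N$.*

*Proof.* First suppose $W=1$. Take $T,g,b_0,\Delta$ as in Lemma 4.1. The submodule generated by $bV$ is orthogonal to $bV$. It is therefore isotropic, because its orthogonal complement is a submodule. Thus $\Delta$ is an elementary sublagrangian of $E\oplus H(T)$.

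Put $b'=(b,b_0,0)$. The perturbation $b'b'^\dagger$ vanishes on $\Delta^\perp$. So $E\oplus H(T)$ and $(E\oplus H(T))^\times$ have the same reduction by $\Delta$. Their reductions by $T$ are $E$ and $E^\times$. Hence $E\sim E^\times$.

In general, realize $Y$ by a system $(L,b_3,c_3)$. Compute adjoints in $L^*\oplus E\oplus L=E\oplus H(L)$. Since $r^\dagger=-r$, the system on $L^*$ with $b_1=-c_3^\dagger$ and $c_1=b_3^\dagger$ realizes $Y^\dagger$. Put $b_2=b$ and $c_2=b^\dagger$, and let $Q$ be the cascade of the three systems.

We have $c_3=b_1^\dagger$, so $c_1+c_2+c_3=(b_1+b_2+b_3)^\dagger$. The off-diagonal part of $e_Q$ is
$$-(b_1b_2^\dagger+b_1b_1^\dagger+b_2b_1^\dagger),$$
which is skew-adjoint. So $Q$ is a primitive Seifert form with transfer function $1$, and $Q\sim Q^\times$ by the first case.

The form $Q$ has the sublagrangian $L^*$, with reduction $E$. By (1), $Q^\times$ has the primitive sublagrangian $L^\times$, with reduction $E^\times$. Lemma 3.1 gives $E\oplus H(L^*)\sim E^\times\oplus H(L^\times)$. ∎

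## 5. The structure of primitive modules

A *letter* is one of the elements $z_i^{\pm1}$. Suppose we are given decompositions $P_i=P(z_i)\oplus P(z_i^{-1})$, with projections $p_a:P\to P(a)$. Write
$$p=\sum_ip_{z_i^{-1}},\qquad\sigma=1-2p,\qquad Z=\sum_ap_a\,a,\qquad D=1-p+pz.$$

**Proposition 5.1.** *A primitive module $P$ has natural decompositions as above, and a natural endomorphism $\nu$, such that:*

* *(a) $p_{a^{-1}}\nu p_a=0$ for every letter $a$;*
* *(b) all sufficiently long products $p_{a_k}\nu\cdots p_{a_2}\nu p_{a_1}$ vanish;*
* *(c) $e=1-p-u\sigma$ and $d=u(1+\nu Z)D$, where $u=(1+\nu)^{-1}$.*

*Conversely, any data satisfying (a) and (b) arise from the primitive module defined by (c). If $P$ is a Seifert form, then*
$$p_a^\dagger=p_{a^{-1}},\qquad\nu^\dagger=\sigma\nu\sigma.\tag{3}$$

*Proof.* The *branch* $(g,a)$ of the tree consists of the edge from $g$ to $ag$ and all edges beyond it. Let $P(a)$ be the set of first coefficients of finite chains on this branch whose boundary is supported at $g$. This is independent of $g$ and natural in $P$.

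Delete an edge with coefficients in $P_i$, and let $G_+,G_-$ be the cokernels of $d$ on the two remaining half-trees. Since $d$ is bijective, so is the boundary map $P_i\to G_+\oplus G_-$. The kernels of its two components are $P(z_i)$ and $P(z_i^{-1})$. This gives the decomposition.

Define $u=(1-e)(1-p)+ep=1-p-e\sigma$. A first coefficient $y\in P(a)$ contributes $uy$ to the boundary at $g$, and $(1-u)y$ at $ag$. Decomposing $d^{-1}(v\otimes1)$ over the branches at $1$ shows that $u$ is surjective. Conversely, any family $y_a\in P(a)$ extends to a chain with boundary $u(\sum y_a)\otimes1$. So $u$ is injective, because $d$ is.

Put $\nu=u^{-1}-1$. Take a chain witnessing $y\in P(a)$. Its first coefficients $y_b$ on the branches $(ag,b)$, for $b\ne a^{-1}$, lie in $P(b)$. Its boundary vanishes at $ag$, which says that $\sum y_b=-\nu y$. This proves (a).

By induction, the coefficient of this chain at the end of a reduced path $a_1=a,a_2,\dots,a_k$ is
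$$(-1)^{k-1}p_{a_k}\nu\cdots\nu p_{a_1}y.\tag{4}$$
The chain is finite and $P$ is finitely generated, so (b) follows. The formula for $e$ follows from the definition of $u$. The formula for $d$ follows from $u\nu=1-u$, checked on each $P(a)$.

For the converse, (b) makes $\nu$ and $\nu Z$ nilpotent, so (c) defines a primitive module. The chains (4) show that the given summands lie in the natural ones, and hence equal them.

Finally, put $G=d^{-1}ez$, and let $G_1$ be its coefficient at $1\in F$. The definition of $P(a)$ gives $p=\sum\pi_iG_1\pi_i$. For a Seifert form,
$$G^\dagger=z^{-1}(1-e)(1+xe)^{-1}z=1-G,$$
because $1-e=(1+xe)-ze$ and $e(1+xe)^{-1}=d^{-1}e$. Hence $p^\dagger=1-p$ and $u^\dagger=1-p-\sigma e=\sigma u\sigma$. This gives (3). ∎

## 6. The group of primitive forms

Let $P$ be primitive. Let $\Gamma$ be the ring with $\mathbb Z$-basis the nonempty reduced words of length at most $\ell$, with the following product. If $a_1=b_l$, the product of $a_k\cdots a_1$ and $b_l\cdots b_1$ is $a_k\cdots a_2b_l\cdots b_1$. Otherwise, or if this word is too long, the product is zero. The identity is the sum of the letters, and inversion of words is an involution.

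Let $J$ be the nilpotent ideal spanned by the words of length at least $2$. For large $\ell$, Proposition 5.1 gives a ring homomorphism
$$\rho:\Gamma\to\operatorname{End}(P[F]),\qquad\rho(a_k\cdots a_1)=p_{a_k}Z\nu\,p_{a_{k-1}}\cdots Z\nu\,p_{a_1}.$$
We have $1+Z\nu=\rho(t)$, where $t$ is $1$ plus the sum of all reduced words of length $2$.

**Proposition 6.1.** *The map $H:K_0(\mathrm{Prim})\to\mathcal N$ is surjective. In particular, $\mathcal N$ is a group.*

*Proof.* Let $(P,\lambda,e)$ be a primitive form. By (3), $\beta(v,w)=\lambda(v,\sigma w)$ is nonsingular and $(-\varepsilon)$-hermitian. Writing $\ddagger$ for its adjoint, we have
$$p_a^\ddagger=p_{a^{-1}},\qquad\nu^\ddagger=\nu,\qquad Z^\ddagger=Z,\qquad D^\ddagger D=Z^{-1}.$$

Let $E=(P,\lambda,1-p)$. This is the hyperbolic form on the primitive module $(pP,e=0)$. Let $V=P$, with the nonsingular $(-\varepsilon)$-hermitian form $h(v,w)=-\beta(v,(1+\nu)w)$. Let $b:V\to E$ be the identity. Then $b^\dagger=-u\sigma$, so $E^\times=P$ by Proposition 5.1(c). Also $r_E=\sigma(1-Z^{-1})$. The transfer function therefore satisfies
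$$h(v,Ww)=h(v,w)+\lambda(v,r_Ew)=-\beta\big(v,(Z^{-1}+\nu)w\big).\tag{5}$$

We make this form constant by a congruence. Given a self-adjoint element of $1+J$ other than $1$, choose a shortest word $\gamma\in J$ with nonzero coefficient $n$. Multiply on the left by $1-n\gamma^{-1}$ and on the right by $1-n\gamma$. Since $F$ has no element of order $2$, we have $\gamma\ne\gamma^{-1}$. So this removes the terms $\gamma$ and $\gamma^{-1}$, and otherwise changes only longer words. After finitely many steps the element becomes $1$.

Apply this to $t$. The map $\rho$ carries the involution of $\Gamma$ to $f\mapsto Zf^\ddagger Z^{-1}$. We obtain an automorphism $Y_1$ with
$$Y_1^\ddagger(Z^{-1}+\nu)Y_1=Z^{-1}=D^\ddagger D.$$
Thus $Y_1D^{-1}$ transforms (5) into $-\beta$.

Multiply $Y_1D^{-1}$ on the right by the inverse of its augmentation, and call the result $Y$. The form $h(Yv,WYw)$ is defined over $A$ and has augmentation $h$. So $Y^\dagger WY=1$, and Lemma 4.2 finishes the proof. ∎

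Let $\operatorname{Nil}(A)$ be the Grothendieck group of nilpotent endomorphisms of f.g. projective modules, modulo zero endomorphisms. It is isomorphic to $NK_1(A)$ [B, Chapter XII]. For $g=a_k\cdots a_1\in\mathcal C$, define
$$\operatorname{hol}_g(P)=[P(a_1),\ p_{a_1}\nu p_{a_k}\nu\cdots p_{a_2}\nu p_{a_1}]\in\operatorname{Nil}(A).$$
By Proposition 5.1(b), this vanishes for all but finitely many $g$. Each functor $P\mapsto P(a)$ is exact, being a natural direct summand of $P$. So the classes $[P(z_i^{-1})]$ and $\operatorname{hol}_g(P)$ define a homomorphism
$$\chi:K_0(\mathrm{Prim})\to\mathcal G:=\widetilde K_0(A)^\mu\oplus\bigoplus_{\mathcal C}\operatorname{Nil}(A).$$
It kills each $S_i^\delta$, so it induces $\chi:\mathcal N\to\mathcal G$.

**Proposition 6.2.** *The map $\chi:\mathcal N\to\mathcal G$ is bijective.*

*Proof.* Write $P^0$ for the primitive module with the same summands $P(a)$ as $P$ and with $\nu=0$. By (2) and Proposition 5.1(c),
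$$[P]-[P^0]=\kappa[1+\nu Z]=\kappa[1+Z\nu].\tag{6}$$

*Cyclic modules.* Let $g=a_k\cdots a_1$ be cyclically reduced. Call $P$ *cyclic of type $g$* if $P=\bigoplus_{j\in\mathbb Z/k}U_j$, with $U_j\subset P(a_j)$ and $\nu U_j\subset U_{j+1}$. By Proposition 5.1, every nilpotent endomorphism occurs as $f=\nu^k|_{U_1}$ for such a module. Block elimination gives
$$[1+\nu Z]=[1-(-1)^kfg].\tag{7}$$
The type may be rotated. A module of type $g^n$ is also of type $g$, by grouping summands. By (3), the dual of a module of type $g$ has type $g^{-1}$.

*Generators.* One-sided elimination of shortest words writes $t\in\Gamma$ as a product of elements $(1-n\gamma)^{-1}$, where $\gamma=a_k\cdots a_1\in J$. If $a_k\ne a_1$, then $\rho(1-n\gamma)$ is an elementary block matrix. If $a_k=a_1$, it has the form $1-fg$, with $f$ nilpotent and $g=a_k\cdots a_2$ cyclically reduced.

By (6) and (7), $K_0(\mathrm{Prim})$ is therefore generated by cyclic modules and modules with $\nu=0$. Since $H(L)\cong H(L^*)$, the group $\mathcal N$ is generated by the hyperbolic forms on cyclic modules with types in $\mathcal C$ and on modules with $\nu=0$.

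For $g\in\mathcal C$ of length $k$, the formula $c_g[U,f]=\kappa[1-(-1)^kfg]$ defines a homomorphism $\operatorname{Nil}(A)\to K_0(\mathrm{Prim})$. A module with $\nu=0$ is a sum of modules with $e=0$ or $e=1$, and duality exchanges these two kinds. So every element of $\mathcal N$ has the form
$$\eta+\sum_{g\in\mathcal C}Hc_g(n_g),\tag{8}$$
where $\eta$ lies in the subgroup generated by hyperbolic forms on modules with $e=1$. This subgroup is a quotient of $\widetilde K_0(A)^\mu$, and $\chi$ is inverse to the quotient map.

*Invariants.* It remains to show that the $g$-component of $\chi$ on (8) is $n_g$. Take a cyclic module of type $g'$, where $g'$ or its inverse lies in $\mathcal C$. The operator defining $\operatorname{hol}_g$ moves the summands $U_j$ according to a partial permutation of the positions $j$.

A cycle in this partial permutation forces the periodic words determined by $g$ and $g'$ to agree up to a shift. Neither word is a proper power, so they are then rotations of each other. In all other cases the operator is strictly triangular and has class zero. This includes $g'=g^{-1}$, since no nontrivial element of $F$ is conjugate to its inverse.

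If $g'=g$, the operator is $f$ on $U_1$ and zero on the other summands. This proves the claim, and bijectivity follows from (8). ∎

**Proof of part 3.** By (2), $\chi\kappa$ kills each $z_i=d_{S_i^1}$, so it is defined on $\operatorname{Wh}$. Since $\chi$ kills modules with $e=0$, we have $\chi\kappa[d_N]=\chi[N]$. The class $[d_N]\in\operatorname{Wh}$ is additive on exact sequences and vanishes on each $S_i^\delta$, so it is an S-equivalence invariant. Propositions 6.1 and 6.2 now give all the assertions. ∎

## 7. Classification

To define $\tau(\alpha)$ for $\alpha:B(P)\to B(Q)$, add summands with $e=0$ to make $P$ and $Q$ free. Use the same $A$-basis in both degrees of each resolution. The torsion of a chain equivalence lifting $\alpha$ is then well defined in $K_1(R)/K_1(A)$, and $\tau(\alpha)$ is its image in $\operatorname{Wh}$.

We use the standard sum and composition formulas for torsion [Mi]. An admissible injection with primitive cokernel $L$ has torsion $[d_L]$. A surjection with primitive kernel $L$ has torsion $-[d_L]$. Consequently, isometries induced by S-equivalences have torsion zero in $\operatorname{Wh}$.

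**Proof of part 2.** Let $\alpha:B(E)\to B(E')$ be an isometry. Proposition 3.3 gives an S-equivalence $E\oplus N\sim E'$ inducing $\alpha$ on $B(E)$. Since $\alpha$ is onto, $N$ is primitive, and
$$\tau(\alpha)=[d_N].\tag{9}$$
If this vanishes, then $N\sim0$ by part 3. The composite $E\sim E\oplus N\sim E'$ then induces $\alpha$. The converse was noted above. ∎

**Proof of part 4.** The same argument proves transitivity. By (9), the torsion of any isometry lies in $\mathcal N\subset\operatorname{Wh}$. For primitive $N$, the isometries $B(E)\to B(E\oplus N)$ have torsions $[d_N]+\tau(\alpha)$, where $\alpha$ ranges over the self-isometries of $B(E)$. By part 2, $E\sim E\oplus N$ exactly when one of these vanishes. This identifies the stabilizer. The set acted on is nonempty by part 1, which we prove next. ∎

## 8. Existence

Let $(M,\phi)$ be a Blanchfield form. We first realize it by an infinitely generated Seifert form. We then apply part 3 over a different ring to cut this form down to finite size.

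**Step 1: a possibly singular realization.** By (F1), write $M=B(P)$. Apply (F2) to the adjoint $B(P)\to B(P^*)$ of $\phi$. After replacing $P$ along a weak equivalence, $\phi$ is the covering of a Seifert pairing $\lambda$. By (F3) we may assume that $\lambda$ is $\varepsilon$-hermitian. Its adjoint $P\to P^*$ is a weak equivalence.

Let $E$ be $H(P)$ with $\lambda$ added to the pairing on the summand $P$. This is a nonsingular Seifert form. The map
$$(P,\lambda)\oplus(P,-\lambda)\to E,\qquad(v,w)\mapsto(v+w,-\lambda(\cdot,w))\tag{10}$$
preserves pairings and is a weak equivalence.

**Step 2: an infinite realization.** Let $C$ be the ring of row- and column-finite $\mathbb N\times\mathbb N$ matrices over $A$, with conjugate transpose as involution. Let $I$ be the ideal of matrices with finitely many nonzero entries. Let $o$ be the first diagonal matrix unit, so that $oCo=A$. Regard $P$ and $E$ as objects over $C$ by applying $-\otimes_AoC$.

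A bijection $\mathbb N\times\mathbb N\cong\mathbb N$ gives an endomorphism $c\mapsto\operatorname{diag}(c,c,\dots)$ of the ring with involution $C$. Write $X^\infty$ for the base change of $X$ along it. Reindexing gives a natural isomorphism $X\oplus X^\infty\cong X^\infty$ that respects pairings. The same holds over $C[F]$, so $K_1(C[F])=0$.

Applying this to (10) gives an isometry
$$B(E^\infty)\oplus B(P)\cong B(E^\infty).$$
Apply Proposition 3.3 over $C$ to its restriction to the first summand. Comparing orthogonal complements, we obtain a Seifert form $N$ over $C$ and an isometry $B(P)\cong B(N)$.

Lift this isometry to a chain equivalence of resolutions. Its torsion is zero, since $K_1(C[F])=0$. Modulo $I$, the module $P$ becomes zero. Hence $N/NI$ is a primitive form over $C/I$, with $[d_{N/NI}]=0$. By part 3 for the ring $C/I$,
$$N/NI\sim0.\tag{11}$$

**Step 3: lifting the moves.** Let $Q$ be any Seifert form over $C$. We show that each move starting at $Q/QI$ lifts, up to isomorphism, to a move starting at $Q$.

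An enlargement by $S_i^\delta$ is given by data $(k,m)$ as in §3. The map $k$ lifts by projectivity. Lift $m$ to an element of $C$. Then $m+m^\dagger$ is supported in a finite square corner. Replacing that corner of $m$ by zero gives a skew-adjoint lift.

For a reduction, lift a generator of the sublagrangian to $y\in Q_i$. Lift a splitting to a $C$-linear map $\psi:Q\to C$. Then
$$(e-\delta)y\in QI,\qquad\lambda(y,y)\in I,\qquad\psi(y)-1\in I.$$
Let $s\in C$ be the shift matrix with $\bar ss=1$ and $s\bar s=1-o$. For each $c\in I$ we have $cs^n=0$ for large $n$. So for large $n$, the element $y'=ys^n$ satisfies
$$(e-\delta)y'=0,\qquad\lambda(y',y')=0,\qquad\bar s^{\,n}\psi(y')=1.$$
Thus $y'C$ is a sublagrangian isomorphic to $S_i^\delta$. It lifts the given one, because $s$ is invertible modulo $I$.

**Step 4: descent.** Lifting (11) gives $N\sim N'$ over $C$, with $N'=N'I$. An idempotent matrix defining $N'$ therefore has entries in $I$. So $N'$ is a direct summand of a finite sum of copies of $oC$.

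On such modules, $X\mapsto Xo$ is a duality-preserving equivalence with the f.g. projective $A$-modules, inverse to $-\otimes_AoC$. Hence $N'o$ is a Seifert form over $A$. Right multiplication by $o$ commutes with the covering construction, and the restricted pairings take values in $\widehat R/R$. The isometry $B(N')\cong B(P)$ over $C[F]$ therefore restricts to an isometry $B(N'o)\cong(M,\phi)$. This proves part 1. ∎

## 9. Witt groups and the Corollary

A Seifert form is *metabolic* if it has a sublagrangian with zero reduction. A Blanchfield form $M$ is *metabolic* if it has a link submodule $L$ for which $0\to L\to M\to L^\wedge\to0$ is exact. Each Witt group is the Grothendieck group of forms modulo metabolic forms. Reduction preserves the Witt class, since $L^\perp$ embeds as a lagrangian of $Q\oplus-(L^\perp/L)$.

**Proof of part 5.** The functor $B$ is exact and respects duality, so it induces a homomorphism of Witt groups. This is surjective by part 1.

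Suppose $B(E)$ has Witt class zero. Then $B(E)\oplus M_1$ is metabolic for some metabolic $M_1$, and $M_1\cong B(E_1)$ by part 1. So it suffices to show that a Seifert form $E$ with metabolic covering has Witt class zero.

By (F1)–(F3), a lagrangian of $B(E)$ is represented by a morphism $f:X\to E$ with zero pullback pairing. The map $B(f^*)$ is surjective. By Lemma 3.2 we may assume that $X$ is a sublagrangian. By exactness, $X^\perp/X$ is primitive, so its Witt class is zero by Proposition 6.1. ∎

**Proof of the Corollary.** By parts 1 and 4, covering is bijective if $\mathcal N=0$. Conversely, its fibre over the zero form is $\mathcal N$. So the first assertion follows from part 3.

By Lemma 3.1, allowing projective moves amounts to killing the forms $H(L)$ with $e=0$ or $e=1$ on $L$. These generate the summand $\widetilde K_0(A)^\mu$ of $\mathcal N$. The same argument, applied to the quotient $\bigoplus_{\mathcal C}NK_1(A)$, gives the second assertion. ∎

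**Example.** Take $A=\mathbb Z/4$, $\mu=1$, $\varepsilon=-1$ and the form $H(A,e=2)$. Its Seifert matrix is $\begin{pmatrix}0&-1\\2&0\end{pmatrix}$, and $\det d=2+z+2z^2$. This is a unit, so the Blanchfield form is zero. An S-equivalence multiplies $\det d$ by a power of $z$, so the form is not S-equivalent to zero.

## References

[B] H. Bass, *Algebraic K-theory*, Benjamin, 1968.

[BGK] H. Bart, I. Gohberg, M. Kaashoek, *Minimal factorization of matrix and operator functions*, Birkhäuser, 1979.

[BS] M. Boyle, S. Schmieding, *Strong shift equivalence and algebraic K-theory*, arXiv:1501.04695.

[C] S. Cappell, *A splitting theorem for manifolds*, Invent. Math. 33 (1976).

[F1] M. Farber, *Hermitian forms on link modules*, Comment. Math. Helv. 66 (1991).

[F2] M. Farber, *Stable-homotopy and homology invariants of boundary links*, Trans. Amer. Math. Soc. 334 (1992), 455–477.

[KV] M. Karoubi, O. Villamayor, *K-théorie algébrique et K-théorie topologique I*, Math. Scand. 28 (1971).

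[LR] W. Lück, D. Rosenthal, *On the K- and L-theory of hyperbolic and virtually finitely generated abelian groups*, Forum Math. 26 (2014).

[Mi] J. Milnor, *Whitehead torsion*, Bull. Amer. Math. Soc. 72 (1966).

[Mo] D. Moussard, *Rational Blanchfield forms, S-equivalence, and null LP-surgeries*, arXiv:1207.1954.

[O] P. Orson, *Double Witt groups*, arXiv:1508.00383.

[R] A. Ranicki, *Blanchfield and Seifert algebra in high-dimensional knot theory*, arXiv:math/0212187.

[RS] A. Ranicki, D. Sheiham, *Blanchfield and Seifert algebra in high-dimensional boundary link theory I: Algebraic K-theory*, Geom. Topol. 10 (2006), 1761–1853.

[S] D. Sheiham, *Invariants of boundary link cobordism II. The Blanchfield–Duval form*, arXiv:math/0404229.

[T] H. Trotter, *On S-equivalence of Seifert matrices*, Invent. Math. 20 (1973).

[Wa] F. Waldhausen, *Algebraic K-theory of generalized free products*, Ann. of Math. 108 (1978).

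[We] C. Weibel, *$NK_0$ and $NK_1$ of the groups $C_4$ and $D_4$*, Comment. Math. Helv. 84 (2009), 339–349.
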